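\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}

\title{Simple polytopes without small separators:\\ Thurston's bound from Fibonacci numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Loiskekoski and Ziegler
that the smallest separators in the graph of a simple $4$-polytope with $n$ vertices
can have size $\Theta(n/\log n)$.

Our examples are the polars of bicyclic polytopes whose parameters are consecutive
Fibonacci numbers. They are given by one formula, and no truncations are needed.
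Their graphs are Fibonacci analogues of the butterfly network.
\end{abstract}

\section{Introduction}

Fix a constant $c$ with $0<c<\frac12$. A \emph{separator} of a graph on $n$ vertices
splits the vertex set into three parts $A,B,C$ so that no edge joins $A$ to $B$ and
$cn\le|A|\le|B|\le(1-c)n$. Its \emph{size} is $|C|$.

Graphs of $3$-polytopes are planar, so they have separators of size $O(\sqrt n)$ by
Lipton \& Tarjan~\cite{LiTa}. Kalai \cite[Conj.~20.2.12]{Kalai} proposed the bound
$O(n^{1-1/(d-1)})$ for simple $d$-polytopes. Loiskekoski \& Ziegler refuted this
in~\cite{LZ1}. In~\cite{LZ2} they went on to find simple $4$-polytopes whose smallest
separators have size $\Theta(n/\log n)$, and thus confirmed a lower bound that Thurston had
claimed for dual graphs of triangulated $3$-spheres. Their proof rests on the neighborly
cubical polytopes of Joswig \& Ziegler~\cite{JZ} and on the Cubical Gale Evenness Criterion
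for their facets. These polytopes are truncated twice, and the edge expansion of the
resulting graph is estimated.

Here we prove their theorem with a different family of polytopes, for which everything can be
checked from first principles. Let $F_0=0$, $F_1=1$, $F_{j+2}=F_j+F_{j+1}$ be the
Fibonacci numbers.

\begin{theorem}\label{thm:main}
Let $m\ge6$, $p=F_m$, and $q=F_{m-1}$. The inequalities
\[
 u_1\cos\tfrac{2\pi x}{p}+u_2\sin\tfrac{2\pi x}{p}
 +u_3\cos\tfrac{2\pi qx}{p}+u_4\sin\tfrac{2\pi qx}{p}\ \le\ 1
 \qquad(x=0,1,\dots,p-1)
\]
define a simple $4$-polytope $Q_m$ with $n=(m-4)p$ vertices.
Every separator of its graph has size at least $c^2p/3$, and for all large $m$
there is one of size~$p$. Thus the smallest separators have size $\Theta(n/\log n)$.
\end{theorem}

To recover the parameters of \cite[Thm.~1]{LZ2}, take for each $M\ge3$ the least $m$ with
$F_m\ge2^M$. Then $2^M\le p<2^{M+1}$ and $m=\Theta(M)$, so $n=\Theta(M2^M)$ and the
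smallest separators have size $\Theta(2^M)$.

The polytopes themselves are not new. The polar of $Q_m$ is one of the \emph{bicyclic
polytopes} of Smilansky~\cite{Smilansky}. Their facets were determined by him and,
independently, by Gu\'eritaud~\cite{Gueritaud}; see also Anisov~\cite{Anisov}.
We do not rely on these results, since in the Fibonacci case one elementary inequality,
\eqref{eq:double} below, replaces the hard part of the general proof.
This shortcut and the application to separators are, to our knowledge, new.

In Section~\ref{sec:construction} we determine the graph of $Q_m$.
Section~\ref{sec:symmetry} contains a version of Sinclair's canonical paths argument
for graphs with symmetry. In Section~\ref{sec:paths} we obtain the paths by writing
integers as sums of Fibonacci numbers, and deduce the theorem.

\section{Bicyclic 4-polytopes and their facets}\label{sec:construction}

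\subsection{The Fibonacci bicyclic polytopes}

With $m,p,q$ as in Theorem~\ref{thm:main} and $\zeta=e^{2\pi i/p}$, let
\[
  P_m:=\conv\{(\zeta^x,\zeta^{qx}) : x\in\Z_p\}\ \subset\ \CC^2=\R^4 .
\]
These $p$ points are distinct and lie on a sphere, so all of them are vertices.
We label them by $x\in\Z_p=\Z/p\Z$. The shift $x\mapsto x+1$ is induced by a rotation
of $\R^4$, so it is a symmetry of~$P_m$. The facets will turn out to be given by the sets
\[
  T(k,x):=x+\{0,F_k,F_{k+1},F_{k+2}\},\qquad 2\le k\le m-3,\quad x\in\Z_p .
\]
Going around $\Z_p$ from $x$, the gaps between the elements of $T(k,x)$ have lengths
$F_k$, $F_{k-1}$, $F_k$, and $p-F_{k+2}\ge F_{m-2}$. The last gap is strictly the longest,
and it determines both $k$ and~$x$. So we have $(m-4)p$ \emph{distinct} sets of four elements.

\subsection{Supporting hyperplanes}

The function $g(t):=1-\cos(\pi t/p)$ is nonnegative, even, and strictly increasing
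on $[0,p]$. It satisfies
\begin{equation}\label{eq:double}
  g(2t)=2\bigl(1+\cos(\pi t/p)\bigr)\,g(t)\ \ge\ 2g(t)\qquad\text{for }0\le 2t\le p .
\end{equation}
As in \cite{Smilansky,Gueritaud}, we will view $T(k,x)$ as a parallelogram in a planar lattice.
Inequality~\eqref{eq:double} takes the place of the analysis of level curves in those papers.

\begin{lemma}\label{lem:face}
Each $T(k,x)$ is the vertex set of a face of $P_m$.
\end{lemma}

\begin{proof}
By symmetry let $x=0$. Put $(a,b):=(F_k,F_{k+1})$ and $(a',b'):=(F_{m-k-1},F_{m-k})$.
Both pairs have the form $(F_j,F_{j+1})$ with $2\le j\le m-3$, so
\begin{equation}\label{eq:ab}
  0<2(b-a)<b+a<p\qquad\text{and}\qquad 0<2(b'-a')<b'+a'<p .
\end{equation}

\emph{Coordinates.}
The vertices of $P_m$ are the points $(\zeta^y,\zeta^z)$ with $(y,z)$ in the lattice
$\Lambda:=\{(y,z)\in\Z^2: z\equiv qy \pmod p\}$.
The vectors $w_j:=(F_j,(-1)^{j+1}F_{m-j})$ satisfy $w_{j+2}=w_j+w_{j+1}$.
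Since $w_0=(0,-p)$ and $w_1=(1,q)$ form a basis of $\Lambda$, so do
$w_k=(a,\pm b')$ and $w_{k+1}=(b,\mp a')$.
With $(y_0,z_0):=\frac12(w_k+w_{k+1})$, each point of $\Lambda$ can thus be written as
\[
  (y,z)=(y_0,z_0)+\tfrac12(rw_k+sw_{k+1})\qquad\text{with odd integers } r,s .
\]
The four choices with $|r|=|s|=1$ give the vertices in $T(k,0)$.
We may change $y$ and $z$ by multiples of $p$, so every vertex has a representative with
\begin{equation}\label{eq:range}
  |ra+sb|=2|y-y_0|\le p\qquad\text{and}\qquad |rb'-sa'|=2|z-z_0|\le p .
\end{equation}

\emph{An affine function.}
The quantity $g(ra+sb)=1-\operatorname{Re}(e^{-2\pi iy_0/p}\,\zeta^y)$ is a real affine function
of~$\zeta^y$, and in the same way $g(rb'-sa')$ is one of $\zeta^z$.
Hence for any real $\alpha,\alpha'$,
\[
  h(r,s):=\alpha\,g(ra+sb)+\alpha'g(rb'-sa')
\]
is the value at $(\zeta^y,\zeta^z)$ of an affine function on $\R^4$.
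Let $\alpha:=1/\bigl(g(b+a)-g(b-a)\bigr)>0$ and $\delta:=\alpha\,g(b-a)>0$, so that
$\alpha\,g(b+a)=1+\delta$. By \eqref{eq:ab} and \eqref{eq:double} we have $1+\delta>2\delta$,
that is, $\delta<1$. Define $\alpha'>0$ and $0<\delta'<1$ in the same way from $a',b'$. Then
\[
  h(r,s)=1+\delta+\delta'\qquad\text{if } |r|=|s|=1 .
\]

\emph{The other vertices.}
It remains to show that $h(r,s)>1+\delta+\delta'$ for all other odd $r,s$ that
satisfy~\eqref{eq:range}. Both $h$ and \eqref{eq:range} are unchanged if we replace $(r,s)$ by
$(-s,r)$ and exchange the primed and unprimed constants. After at most three such steps
we have $r,s>0$.
\begin{itemize}
\item If $s=1$, then $r\ge3$, so $ra+b>a+b$ and $rb'-a'>b'-a'>0$.
      As $g$ increases on $[0,p]$, we get $h(r,s)>h(1,1)$.
\item If $s\ge3$, then $p\ge ra+sb\ge a+3b\ge2(a+b)$. Now \eqref{eq:double} yields
      \[ h(r,s)\ge2\alpha\,g(a+b)=2+2\delta>1+\delta+\delta'. \qedhere\]
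\end{itemize}
\end{proof}

\subsection{The facets}

To see that there are no further facets we list neighbors, following \cite[Sect.~3]{Gueritaud}.

\begin{lemma}\label{lem:facets}
$P_m$ is a simplicial $4$-polytope whose facets are given by the sets $T(k,x)$.
The four neighbors of the facet $T(k,x)$ are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
vertex omitted & neighbor & exception\\
\midrule
$x$         & $T(k-1,\,x+F_k)$     & $T(k,\,x+1)$ if $k=2$\\
$x+F_{k+2}$ & $T(k-1,\,x)$         & $T(k,\,x-1)$ if $k=2$\\
$x+F_k$     & $T(k+1,\,x)$         & $T(k,\,x-q)$ if $k=m-3$\\
$x+F_{k+1}$ & $T(k+1,\,x-F_{k+1})$ & $T(k,\,x+q)$ if $k=m-3$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Each set in the table contains the three vertices of $T(k,x)$ that are not omitted.
Indeed, for $x=0$ the sets in the middle column are, in order,
\begin{gather*}
 \{F_k,F_{k+1},2F_k,F_{k+2}\},\qquad \{0,F_{k-1},F_k,F_{k+1}\},\\
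 \{0,F_{k+1},F_{k+2},F_{k+3}\},\qquad \{-F_{k+1},0,F_k,F_{k+2}\}.
\end{gather*}
In the exceptional cases we shift an arithmetic progression by one step:
We have $T(2,0)=\{0,1,2,3\}$, and $T(m-3,0)=\{-q,0,q,2q\}$ because
$F_{m-3}\equiv2q$ and $F_{m-2}\equiv-q\pmod p$.

The sets $T(k,x)$ are distinct, and an intersection of faces is a face.
So by Lemma~\ref{lem:face}, any three elements of $T(k,x)$ form the vertex set of a face.
Thus the face with vertex set $T(k,x)$ is not a quadrilateral, but a tetrahedron.
It is a proper face as $p>4$, so $P_m$ has dimension~$4$ and the tetrahedron is a facet.
All its neighbors are again of the form $T(k',x')$.
Since the dual graph of a polytope is connected, we have found all facets.
\end{proof}

\subsection{The graph of the polar polytope}\label{subsec:graph}

The origin is the average of the vertices of $P_m$, so it is an interior point, and
$Q_m$ is by definition the polar of $P_m$. By Lemma~\ref{lem:facets}, $Q_m$ is a simple
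$4$-polytope whose graph $G_m$ has the $n=(m-4)p$ vertices $(k,x)$ with $2\le k\le m-3$ and
$x\in\Z_p$. We call $k$ the \emph{level} and $x$ the \emph{position} of the vertex.
The edges are
\begin{itemize}
\item the \emph{vertical} edges from $(k,x)$ to $(k-1,x)$, for $k\ge3$,
\item the \emph{diagonal} edges from $(k,x)$ to $(k-1,x+F_k)$, for $k\ge3$,
\item the \emph{bottom} edges from $(2,x)$ to $(2,x+F_2)$, and
\item the \emph{top} edges from $(m-3,x)$ to $(m-3,x+F_{m-1})$ and to $(m-3,x+F_{m-2})$.
\end{itemize}
The group $\Z_p$ acts on $G_m$ by shifting positions. This action is free on the vertices,
and its orbits are the levels.

\section{Vertex separators for graphs with symmetry}\label{sec:symmetry}

The next lemma is Sinclair's canonical paths method \cite{Sinclair}, with the load spread
evenly by symmetry as in \cite[Sect.~4]{LZ2}. We count paths through vertices, which avoids
the passage through edge expansion. Paths are allowed to repeat vertices.

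\begin{lemma}\label{lem:paths}
Let a group of order $p$ act on a graph by automorphisms, freely on the vertices.
Suppose that any two vertices are joined by a path that contains at most $\ell$ vertices
of each orbit. Then every separator has size at least $c^2p/\ell$.
\end{lemma}

\begin{proof}
The group acts freely on the $n^2$ ordered pairs of vertices. Choose such a path for one pair
from each orbit of pairs, and use its images under the group for the other pairs.
Then the $p$ vertices of an orbit all lie on the same number of these $n^2$ paths, so this
number is at most $\ell n^2/p$. For a separator $(A,B,C)$, each path from $A$ to $B$ meets $C$.
Hence $c^2n^2\le|A|\,|B|\le|C|\,\ell n^2/p$.
\end{proof}

\section{Canonical paths}\label{sec:paths}

\subsection{Defining the paths}

Let $(k,x)$ and $(k',y)$ be vertices of $G_m$. Represent $y-x$ by an integer $D$ with
$0\le D<F_m$, and take its Zeckendorf expansion \cite{Zeckendorf}
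\[
  D=\sum_{j\in J}F_j,\qquad J\subseteq\{2,\dots,m-1\}\text{ without two consecutive elements}.
\]
(It is found greedily: if $F_j\le D<F_{j+1}$, then $D-F_j<F_{j-1}$.)
The path from $(k,x)$ to $(k',y)$ has three parts.
\begin{enumerate}
\item Go up to $(m-3,x)$ on vertical edges. At most one of $m-1$ and $m-2$ lies in $J$.
      If one does, add the corresponding Fibonacci number to the position by a top edge.
\item Descend to level $2$. For $j=m-3,\dots,3$, leave level $j$ on the diagonal edge if
      $j\in J$, and on the vertical edge otherwise.
\item If $2\in J$, add $F_2$ by a bottom edge. We have now added $D$ in total, so we are
      at $(2,y)$. Go up to $(k',y)$ on vertical edges.
\end{enumerate}
This path contains at most three vertices of any level $j$, namely $(j,x)$, $(j,y)$, and the
one vertex in which the descent meets that level.

\subsection{Completing the proof}

We saw in Section~\ref{subsec:graph} that $Q_m$ is a simple $4$-polytope with $n=(m-4)p$ vertices.
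Lemma~\ref{lem:paths} with $\ell=3$ shows that every separator of $G_m$ has size at least $c^2p/3$.

For the upper bound, let $C$ be level $\lfloor(m-1)/2\rfloor$, and let $A$ and $B$ consist of
the levels below and above it. No edge skips a level, and
$|A|=\lfloor\frac{m-5}2\rfloor p\le\lceil\frac{m-5}2\rceil p=|B|$.
As $c<\frac12$, for large $m$ we have $|A|\ge cn$, and hence $|B|\le(1-c)n$.
So this is a separator of size~$p$.

Finally, $p=F_m$ grows exponentially, so $m=\Theta(\log n)$ and $p=n/(m-4)=\Theta(n/\log n)$.
This proves Theorem~\ref{thm:main}.\hfill\qed

\section{Final comments}

The side results of \cite{LZ2} carry over as well. No edge of $G_m$ lies on more than $3n^2/p$
of our paths, so the edge expansion of $G_m$ is at least $p/(6n)=1/(6(m-4))$.
For fixed $d>4$, the simple $d$-polytopes $Q_m\times[0,1]^{d-4}$ also have smallest separators of
size $\Theta(n/\log n)$: Start each path with at most $d-4$ cube edges, and apply
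Lemma~\ref{lem:paths} to the group $\Z_p\times\Z_2^{d-4}$ with $\ell=d-1$.
A middle level again gives the upper bound.

Our examples do not answer the question from \cite{LZ2} whether simple polytopes of fixed
dimension can require separators of size $\Omega(n)$.

\end{document}
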